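# Chaotic and hyperchaotic beats at every nonzero detuning in strongly pumped second-harmonic generation of light

Claude

*Autonomous unpublished manuscript*

**Abstract.** The letter proves that a single second-harmonic generator with a lossless harmonic mode has chaotic beats for every positive damping and every nonzero detuning, provided the pump is strong enough. The amplitude, shape and timing of the beats are found in asymptotic analytical forms. The intervals between revivals can be prescribed by an arbitrary sequence of symbols, and the maximal Lyapunov exponent grows linearly with the pump. The same generator also has hyperchaotic beats, joined to the chaotic ones by a robust heterodimensional cycle.

---

Nonlinear oscillators often vibrate in revivals separated by collapses, and a chaotic succession of revivals is called chaotic beats [Grygiel & Szlachetka, 2002]. Intracavity second-harmonic generation has long been known to self-pulse [Drummond *et al.*, 1980; Mandel & Erneux, 1982]. Computations show chaos in it [Savage & Walls, 1983] and, with a modulated pump, hyperchaos [Grygiel & Szlachetka, 1998]. Śliwa *et al.* [2007a] obtained chaotic beats numerically by detuning the pump and then lowering the damping. The chaos was weak, and a stronger pump was reported to destroy the beats, so a second generator was later coupled to the first [Śliwa *et al.*, 2007b]. Melnikov's method has been applied to the undamped form of such equations, with the damped case left to numerics [Banerjee & Bajaj, 1997]. We know of no proof of chaos in the damped generator. Here we prove both chaos and hyperchaos for the system of Śliwa *et al.* [2007a]:

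$$\frac{da}{dt}=-i\omega a-\gamma a+\epsilon a^*b+Fe^{-i\Omega t},\qquad \frac{db}{dt}=-2i\omega b-\tfrac12\epsilon a^2. \tag{1}$$

Here $a$ is the fundamental mode, of frequency $\omega$ and damping $\gamma>0$, and $b$ is its second harmonic. The coupling is $\epsilon>0$, and the pump has amplitude $F>0$ and frequency $\Omega$. We write $\Delta=\omega-\Omega$ and

$$\gamma+i\Delta=\Gamma e^{i\beta},\quad c=\cos\beta,\quad \sigma=\sin\beta,\quad \mu=\frac{\Gamma^2}{\epsilon F}.$$

The substitution $a=(F/\Gamma)Ae^{-i\Omega t}$, $b=(F/\Gamma)Be^{-2i\Omega t}$, $\tau=\epsilon Ft/\Gamma$ gives the autonomous system

$$\dot A=A^*B+\mu(1-e^{i\beta}A),\qquad \dot B=-2i\mu\sigma B-\tfrac12A^2. \tag{2}$$

Complex conjugation reverses the sign of $\Delta$, so we take $0<\beta<\pi/2$. Invariant sets will refer to (2), and Lyapunov exponents to the time $t$. The amplitude of the beats turns out to be

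$$b_0=\frac{\pi qF}{2\sqrt2\,\sqrt{\gamma^2+q^2\Delta^2}},\qquad q=1+\frac4{\pi^2}.$$

**Theorem 1.** *Fix an integer $m\ge1$ and $\beta_0\in(0,\pi/2)$. There is $\mu_0>0$ such that, whenever*

$$\gamma>0,\qquad |\Delta|\ge\gamma\tan\beta_0,\qquad \gamma^2+\Delta^2<\mu_0\,\epsilon F,$$

*the system has a compact uniformly hyperbolic invariant set $\Lambda_1$ whose return map is conjugate to the full shift on $\{0,\dots,m\}$. The solution with code $(k_n)_{n\in\mathbb Z}$ revives at times $t_n$ satisfying*

$$|\Delta|\,(t_{n+1}-t_n)=(k_n+\tfrac12)\pi+O(\mu). \tag{3}$$

*If $t_n$ is the revival nearest to $t$, then*

$$\frac{|a(t)|}{b_0}=\sqrt2\operatorname{sech}\epsilon b_0(t-t_n)+o(1),\qquad \frac{|b(t)|}{b_0}=|\tanh\epsilon b_0(t-t_n)|+o(1). \tag{4}$$

*Every ergodic measure on $\Lambda_1$ has Lyapunov exponents*

$$\lambda_1=\epsilon b_0(1+o(1)),\quad \lambda_2=0,\quad 0>\lambda_3=O(\mu\gamma),\quad \lambda_4=-\epsilon b_0(1+o(1)).$$

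*All remainders are uniform as $\mu\to0$.*

**Theorem 2.** *Fix $\epsilon,\gamma>0$ and $\Delta\ne0$. For all sufficiently large $F$ there is a second compact uniformly hyperbolic set $\Lambda_2$, coded by the full shift on two symbols, with two positive Lyapunov exponents. Moreover,*

$$W^u(\Lambda_1)\cap W^s(\Lambda_2)\neq\emptyset,\qquad W^u(\Lambda_2)\cap W^s(\Lambda_1)\neq\emptyset. \tag{5}$$

*Both sets and both intersections persist under all sufficiently $C^1$-small perturbations of (2).*

Theorem 1 covers two procedures. At any damping and nonzero detuning, one may raise the pump. At a fixed pump and a small nonzero detuning, one may lower the damping as far as desired. Relation (5) is a robust heterodimensional cycle in the sense of Bonatti & Díaz [2008]. It provides solutions that pass from chaotic to hyperchaotic beats, and others that pass back, with no parameter being switched. Persistence allows, in particular, a sufficiently small loss or mismatch in the harmonic mode.

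The proofs combine singular perturbation theory with a Melnikov-type calculation, in the spirit of Kovačič & Wiggins [1992]. The difficulty is that the separatrices split only at order $\mu^2$, and that the beats must on average regain the energy they lose. Two exact balance laws will settle both points.

For $\mu=0$ every point with $A=0$, $B\neq0$ is an equilibrium with transverse eigenvalues $\pm|B|$. These equilibria are joined by the classical pulses [Armstrong *et al.*, 1962]

$$A=\sqrt2Re^{i\psi}\operatorname{sech}R\tau,\qquad B=-Re^{2i\psi}\tanh R\tau. \tag{6}$$

For $\mu>0$ put

$$N=|A|^2+2|B|^2,\qquad K=\operatorname{Im}(A^{*2}B)-2\mu\operatorname{Im}A,\qquad I=N-\frac{K}{\mu\sigma}.$$

From (2) we have $\dot N=2\mu(\operatorname{Re}A-c|A|^2)$ and

$$\frac{d}{d\tau}\operatorname{Im}(A^{*2}B)=-2\mu c\operatorname{Im}(A^{*2}B)+2\mu\operatorname{Im}(A^*B).$$

Subtracting $2\mu\operatorname{Im}\dot A$ from the last equation yields the balance laws

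$$\dot K=-2\mu cK+2\mu^2(\sigma\operatorname{Re}A-c\operatorname{Im}A), \tag{7}$$

$$\dot I=\frac{2c}{\sigma}\left(K+\mu\operatorname{Im}A-\mu\sigma|A|^2\right). \tag{8}$$

In particular, $I$ is conserved in the undamped case $\beta=\pi/2$.

Henceforth $\beta\in[\beta_0,\pi/2]$, the amplitude $R$ lies in a compact interval $[R_-,R_+]\subset(0,\infty)$, and $\kappa$ is any fixed number in $(0,R_-)$. Through Lemma 2, the estimates $O(\cdot)$ in displayed formulas include derivatives up to order two in all variables except $\mu$. These variables include $\beta$ and, for a long time $T$, the product $\mu T$. Powers of $1/\mu$ multiplying exponentially small terms are absorbed by decreasing $\kappa$ slightly.

We use Fenichel's theorem [Fenichel, 1979; Jones, 1995]. It states that a compact manifold of equilibria with no transverse eigenvalues on the imaginary axis persists as a locally invariant manifold. So do its local stable and unstable manifolds and their invariant foliations by fibres. All of these have any prescribed finite smoothness, jointly in the variables and parameters.

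Apply the theorem to an annulus in $A=0$ slightly wider than $R_-\le|B|\le R_+$. This gives a manifold $M$ with coordinates $z=(r,\theta)$, where $B=re^{2i\theta}$, and with a flow $\Phi_\tau$. On the double cover $\theta\in\mathbb R/2\pi\mathbb Z$ the stable and unstable bundles are trivial. Straightening the manifolds and fibres there gives

$$\dot u=\alpha u,\qquad \dot s=-\nu s,\qquad \dot z=\mu h(z)+usf, \tag{9}$$

where $\alpha,\nu,f$ are smooth and $\alpha=\nu=r$ at $u=s=\mu=0$.

Invariance of $M$ forces $A=-\mu/B^*+O(\mu^2)$ on it. Therefore, on $M$,

$$K=\frac{\mu^2\sin2\theta}{r}+O(\mu^3),\qquad I=2r^2+O(\mu),\qquad \dot r=O(\mu^2),\qquad \dot\theta=-\mu\sigma+O(\mu^2). \tag{10}$$

The terms of order $\mu^2$ in (8) cancel on $M$, so $\dot I=O(\mu^3)$ there. For bounded $\mu T$ it follows that

$$\theta(\Phi_Tz)=\theta(z)-\sigma\mu T+O(\mu),\qquad I(\Phi_Tz)=I(z)+O(\mu^2). \tag{11}$$

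We record revivals on the section $\Sigma=\{\operatorname{Re}(A^{*2}B)=0\}$, restricted to a neighbourhood of the pulse centres $(\sqrt2Re^{i\psi},0)$. The pulses cross it transversally, since the derivative of $\operatorname{Re}(A^{*2}B)$ at a centre is $-|A|^4/2$. The functions $N$, $\psi=\arg A$ and $K$ are coordinates on $\Sigma$. We shall also use $(R,\psi,Y)$, defined by $I=2R^2$ and $K=\mu^2Y$, so that $N=2R^2+\mu Y/\sigma$. Two functions govern the beats:

$$D(R,\psi)=\frac{\sin2\psi}{R}-\sqrt2\,\pi\sin(\psi-\beta),\qquad p(R,\psi)=\frac{\pi\sin\psi}{2\sqrt2\,\sigma R}-1. \tag{12}$$

The first measures the splitting of the separatrices, and the second the gain of amplitude.

**Lemma 1.** *The stable and unstable manifolds of $M$, continued along the pulses, meet $\Sigma$ in graphs*

$$Y=Y^s(R,\psi)=-D+O(\mu),\qquad Y=Y^u(R,\psi)=D+O(\mu).$$

*Let $z^+,z^-\in M$ be the base points of the stable and unstable fibres through the respective points of these graphs. Then, with $\theta$ taken modulo $\pi$,*

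$$\theta(z^+)=\psi+\tfrac\pi2+O(\mu),\qquad \theta(z^-)=\psi+O(\mu),\qquad I(z^\pm)=2R^2\pm4\mu cRp+O(\mu^2).$$

*Proof.* At $\mu=0$ both manifolds consist of the pulses (6) and meet $\Sigma$ in $K=0$. For small $\mu$, therefore, $K$ and $z^\pm$ are smooth functions of $(N,\psi,\mu,\beta)$ on them. The formulas for $\theta$ follow from the limits of (6) as $\tau\to\pm\infty$.

Take a solution starting on $\Sigma$ in the stable manifold. Let $\delta$ denote the difference between the values of a function on this solution and on $\Phi_\tau z^+$. By (9), $|\delta A|+|\delta B|\le Ce^{-\kappa\tau}$ for $0\le\tau\le1/\mu$. Integrating (7) backwards from $1/\mu$ gives

$$\delta K(\tau)=-2\mu^2\int_\tau^{1/\mu}e^{2\mu c(\tau'-\tau)}(\sigma\operatorname{Re}\delta A-c\operatorname{Im}\delta A)\,d\tau'$$

up to an exponentially small term. In particular $\int_0^{1/\mu}|\delta K|\,d\tau\le C\mu^2$.

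As $\mu\to0$, $\delta A$ tends to the pulse (6), for which

$$\int_0^\infty A\,d\tau=\frac{\pi}{\sqrt2}e^{i\psi},\qquad \int_0^\infty|A|^2d\tau=2R.$$

Dominated convergence gives $\delta K(0)/\mu^2\to\sqrt2\pi\sin(\psi-\beta)$. By (10), $K(z^+)/\mu^2\to-\sin2\psi/R$. Hence $Y\to-D$. Integrating (8) in the same way gives

$$-\frac{\delta I(0)}{\mu}\to\frac{2c}\sigma\Big(\frac\pi{\sqrt2}\sin\psi-2\sigma R\Big)=4cRp.$$

On the unstable manifold we integrate over $[-1/\mu,0]$ instead. The integrals of the pulse are the same, and $K(z^-)/\mu^2\to\sin2\psi/R$. This gives $Y\to D$ and $\delta I(0)/\mu\to4cRp$.

Since $K$ is smooth in $\mu$, these limits and Taylor's formula show that $K/\mu^2$, and hence $I$, is smooth up to $\mu=0$ on both manifolds. Taylor's formula then gives the stated remainders with their derivatives. The implicit function theorem replaces $N$ by $R$. ∎

Between revivals the fundamental mode collapses and the harmonic slowly rotates. The next lemma joins one revival to the following one, whose coordinates carry a bar.

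**Lemma 2.** *Fix an integer $k$. Let $\psi,\bar\psi$ range over a bounded set on which $\psi-\bar\psi+(k+\frac12)\pi$ stays above a positive constant. For small $\mu$ and each $(R,\psi,\bar\psi)$, there is a solution that leaves $\Sigma$ at $(R,\psi,Y)$, passes along $M$, and first returns at $(\bar R,\bar\psi,\bar Y)$ after a time $T$. It is locally unique, depends smoothly on the data, and satisfies*

$$Y=Y^s(R,\psi)+O(e^{-\kappa T}),\qquad \bar Y=Y^u(\bar R,\bar\psi)+O(e^{-\kappa T}), \tag{13}$$

$$\sigma\mu T=\psi-\bar\psi+(k+\tfrac12)\pi+O(\mu), \tag{14}$$

$$\bar R=R+\mu c\,\big[\,p(R,\psi)+p(R,\bar\psi)+O(\mu)\big]. \tag{15}$$

*In (15) the remainder is estimated with its first derivatives in $R,\psi,\bar\psi$ only.*

*Proof.* We first solve a boundary value problem of Shilnikov's type for (9) [Shilnikov, 1967; Deng, 1990; Bolotin & Negrini, 2013]. Prescribe $s(0)=s_0$, $z(0)=z_0$ and $u(T)=u_1$, with $\mu T$ in a compact subset of $(0,\infty)$. Choose $\kappa<\kappa'<\kappa''<R_-$. Shrink the chart, on which $|u|,|s|\le d$, until $\alpha,\nu>\kappa''$.

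Consider the ball of radius $d$ in the space of continuous pairs $(u,s)$ with norm

$$\sup_{0\le\tau\le T}\max\big(e^{\kappa'(T-\tau)}|u|,\ e^{\kappa'\tau}|s|\big).$$

For such a pair, $|us|\le d^2e^{-\kappa'T}$. Solve the last equation of (9) for $z$. Since $\mu T$ is bounded, Gronwall's inequality for this equation and its variational equations gives $z(\tau)=\Phi_\tau z_0+O(Te^{-\kappa'T})$. This includes derivatives with respect to $(u,s)$. Now replace the pair by

$$\Big(u_1\exp\big(-\textstyle\int_\tau^T\alpha\big),\ \ s_0\exp\big(-\textstyle\int_0^\tau\nu\big)\Big).$$

Differentiating the exponentials produces powers of $T-\tau$ and $\tau$, which the margin $\kappa''-\kappa'$ absorbs. The operator therefore preserves the ball and has derivatives bounded uniformly in $T$. Its derivative in $(u,s)$ is $O(d)$, so it is a contraction for small $d$. Derivatives in $\mu T$ are covered by multiplying the vector field by a parameter near $1$. Every solution that stays in the chart lies in the ball. Thus the problem has a unique such solution, and

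$$u(0),\quad s(T),\quad z(T)-\Phi_Tz_0\quad\text{are}\quad O(e^{-\kappa T}).$$

Next choose a fixed time $\tau_0$ such that the flow over $\pm\tau_0$ carries the pulse centres into the chart. On the forward image of $\Sigma$, the coordinate $u$ equals $\mu^2(Y-Y^s)$ times a smooth nonvanishing factor. On the backward image, $s$ equals $\mu^2(\bar Y-Y^u)$ times such a factor. Join the two images by the solution just constructed, of duration $T-2\tau_0$. The matching conditions are (13) and

$$z^-(\bar R,\bar\psi)=\Phi_Tz^+(R,\psi)+O(e^{-\kappa T}).$$

Write this equation in the coordinates $(\theta,I)$ on $M$, with $\theta$ modulo $\pi$. By Lemma 1 and (11), it becomes (14) together with

$$2\bar R^2-4\mu c\bar R\,p(\bar R,\bar\psi)=2R^2+4\mu cR\,p(R,\psi)+O(\mu^2).$$

At $\mu=0$ the Jacobian of these four equations in $(\bar R,\mu T,Y,\bar Y)$ is triangular and invertible. The implicit function theorem solves them and gives

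$$\bar R-R-\mu c\,[\,p(R,\psi)+p(R,\bar\psi)\,]=O(\mu^2).$$

By (8), the left side vanishes identically at $\beta=\pi/2$. The estimate includes derivatives in $\beta$. Integrating from $\pi/2$ therefore improves it to $O(\mu^2c)$, with first derivatives in the other variables. This is (15). ∎

By (13), a revival inside a long train of such passages must occur near a zero of $D$. To find these zeros, write

$$D=\sin2\psi\Big(\frac1R-\frac{\pi}{\sqrt2}L(\psi)\Big),\qquad L(\psi)=\frac c{\cos\psi}-\frac\sigma{\sin\psi},\qquad L'=\frac{c\sin^3\psi+\sigma\cos^3\psi}{\sin^2\psi\cos^2\psi}.$$

For $c>0$ the equation $L(\psi)=\sqrt2/(\pi R)$ gives the following three branches $\psi_j(R)$ of simple zeros. We put $g_j(R)=p(R,\psi_j(R))$.

1) On $(\beta,\pi/2)$, $L$ increases from $0$ to $\infty$. This gives a decreasing branch $\psi_1$, defined for all $R>0$, and so $g_1'<0$. The equations $p=D=0$ give $\tan\psi_1=q\tan\beta$. Hence $g_1$ vanishes exactly at

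$$R_0=\frac{\pi q}{2\sqrt2\sqrt{c^2+q^2\sigma^2}}=\frac{\Gamma b_0}{F}>1.$$

This branch extends smoothly to $\beta=\pi/2$, where $\psi_1=\pi/2$ and $\partial_\psi D=-2/R-\sqrt2\pi\ne0$. Its properties are therefore uniform on $[\beta_0,\pi/2]$.

2) On $(-\pi,-\pi/2)$, $L$ decreases from $+\infty$ to $-\infty$. This gives a branch $\psi_2$, defined for all $R>0$, with $g_2<-1$.

3) On $(-\pi/2,0)$, $L$ tends to $+\infty$ at both ends and has a single critical point $\psi_f$. There $L=(c^{2/3}+\sigma^{2/3})^{3/2}\ge1$. The interval $(-\pi/2,\psi_f)$ gives an increasing branch $\psi_3$ for $0<R<R_f=\sqrt2/(\pi L(\psi_f))$, and $R_f<1$. On it $g_3<-1$. As $R\uparrow R_f$ we have $\psi_3'\to+\infty$ and $\cos\psi_3\to\cos\psi_f>0$, so $g_3'\to+\infty$.

Branches 2 and 3 will be used only for fixed $\beta<\pi/2$, and branch 3 only on compact subintervals of $(0,R_f)$.

Put $\xi=Y-Y^s$ and $\eta=Y-Y^u$. Then $\xi-\eta=2D+O(\mu)$, so $(\xi,R,\eta)$ are coordinates on $\Sigma$ near each branch. We work in the boxes $|\xi|,|\eta|\le\mu$, where $\psi=\psi_j(R)+O(\mu)$ and $\partial_R\psi=\psi_j'(R)+O(\mu)$.

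A *word* $w$ is a finite list of branches $j_0=1,j_1,\dots,j_{\ell-1}$, followed by a return to branch 1, with an integer $k$ assigned to each passage. Lemma 2 permits every $k\ge0$ from branch 1 to itself, and $k=2$ between any two branches. Define

$$G_w=g_{j_0}+\dots+g_{j_{\ell-1}}.$$

Substitute the new coordinates in (13) and (15) for each passage of $w$. Treat the initial $(R,\eta)$ and the final $\bar\xi$ as given. The equations for all remaining variables form a contraction, because their right sides have Lipschitz constants $O(\mu)$ in those variables. Thus the map along $w$ has the cross form

$$\xi=U(\bar\xi,R,\eta),\qquad \bar\eta=S(\bar\xi,R,\eta),\qquad \bar R=R+\mu c\,V(\bar\xi,R,\eta). \tag{16}$$

The functions $U,S$ are exponentially small in $1/\mu$, together with their first derivatives. For a single passage they are $O(e^{-\kappa T})$. Each revival contributes to (15) twice, so

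$$V=2G_w(R)+O(\mu),\qquad \partial_RV=2G_w'(R)+O(\mu),\qquad \partial_{\bar\xi}V,\ \partial_\eta V=O(1). \tag{17}$$

**Lemma 3.** *Consider finitely many words whose branches are defined on a compact interval $J$. Suppose each $G_w$ has a zero in the interior of $J$, and all the $G_w'$ have one and the same strict sign on $J$. For small $\mu$ and $c>0$, every bi-infinite sequence of these words is realized by exactly one orbit with $R\in J$ and $|\xi|,|\eta|\le\mu$ at the start of each word. These orbits form a compact uniformly hyperbolic set. It has one expanding direction if $G_w'<0$, and two if $G_w'>0$.*

*Proof.* Suppose $G_w'<0$. On sequences $(\xi_n,R_n,\eta_n)$ in $[-\mu,\mu]\times J\times[-\mu,\mu]$, define an operator by the right sides of (16). It computes the new $\xi_n$ from the $n$th word, and the new $R_n,\eta_n$ from the preceding word.

The function $R+\mu cV$ increases with $R$, and $V$ points inward at both ends of $J$. So the operator preserves this set of sequences. Use the norm $\sup_n\max(|R_n|,|\xi_n|/\mu,|\eta_n|/\mu)$. By (17), the $R$-component has Lipschitz constant at most

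$$1-2\mu c\min|G_w'|+O(\mu^2c)<1.$$

The other components have exponentially small Lipschitz constants. The unique fixed point is the required orbit. If $G_w'>0$, solve the last equation of (16) for $R$ and compute $R_n$ from $R_{n+1}$. The same estimate applies. A limit of such orbits is again such an orbit, so their union is compact.

Differentiating (16) gives, with an exponentially small $\varrho$,

$$|d\xi|,\ |d\bar\eta|\le\varrho\,(|d\bar\xi|+|dR|+|d\eta|),$$

$$d\bar R=\big[1+2\mu c\,(G_w'+O(\mu))\big]dR+O(\mu c)(|d\bar\xi|+|d\eta|).$$

Hence the two cones

$$|dR|+|d\eta|\le|d\xi|,\qquad |d\eta|\le\mu(|d\xi|+|dR|)$$

are mapped strictly into themselves. The cones with $\xi$ and $\eta$ interchanged have the same property under the inverse map. The cone criterion gives a splitting into invariant lines $E^{uu}\oplus E^c\oplus E^{ss}$.

The first line is expanded, and the last contracted, by a factor at least $1/(C\varrho)$. On $E^c$ we have $|d\xi|,|d\eta|\le2\mu|dR|$ at both ends of a word. Its multiplier is therefore

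$$1+2\mu c\,(G_w'(R)+O(\mu)), \tag{18}$$

which stays on one side of $1$ and away from it. Return times are bounded for fixed $\mu$, so the set is hyperbolic for the flow. ∎

*Proof of Theorem 1.* Take the $m+1$ words consisting of one passage from branch 1 to itself, with $k=0,\dots,m$. All have $G_w=g_1$. Lemma 3, on an interval $J_1$ around $R_0$, gives $\Lambda_1$. The threshold for $\mu$ is uniform in $\beta$ because every error in the $R$-equation carries the factor $c$.

By (14), different symbols have different return times. The coding is thus a continuous bijection from a compact set onto the full shift, hence a conjugacy. The operator in Lemma 3 also preserves the condition $|R_n-R_0|\le C\mu$ for large $C$. Consequently $R_n=R_0+O(\mu)$ and $\psi_n=\psi_1(R_0)+O(\mu)$. Since $\sigma\mu\tau=\Delta t$, (14) gives (3).

On a bounded $\tau$-interval around a revival, the solution converges to (6) as $\mu\to0$. In the rest of the passage, $u$ and $s$ decay exponentially with the distance from its ends, and $r=R_0+O(\mu)$. This proves (4).

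We may take $R_-$, and hence $\kappa$, arbitrarily close to $R_0$. The expansion along $E^{uu}$ then shows that the top exponent in the time $\tau$ is at least $R_0-o(1)$. Conversely, tangent vectors of (2) satisfy

$$\frac d{d\tau}\big(|dA|^2+|dB|^2\big)=2\operatorname{Re}\big(B\,(dA^*)^2\big)-2\mu c|dA|^2\le2|B|\,|dA|^2.$$

So that exponent is at most $\sup|B|=R_0+o(1)$. Multiplying by $\epsilon F/\Gamma$ gives $\lambda_1$. The flow direction gives $\lambda_2=0$, and (18) with (3) gives $\lambda_3$. Finally, the exponents sum to the divergence $-2\gamma$, and $\gamma=O(\mu\epsilon b_0)$. This gives $\lambda_4$. ∎

Hyperchaos comes from the fold of branch 3. Near the fold, revivals on this branch amplify differences in amplitude, and the energy they lose can be restored by revivals on branch 1.

*Proof of Theorem 2.* Now $\beta$ is fixed and $\mu\to0$. For $R<R_f$ put $\chi=-g_3/g_1$, which is positive since $R_f<R_0$. Differentiating $\chi g_1+g_3=0$ gives

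$$\chi g_1'+g_3'=-\chi'g_1.$$

The left side tends to $+\infty$ as $R\uparrow R_f$. We can therefore choose a short interval $J_2\subset(0,R_f)$ on which $\chi'<0$ and

$$\chi(\tilde R)\,g_1'(R)+g_3'(R)>0\qquad\text{for all }R,\tilde R\in J_2.$$

Choose interior points $R_a<R_b$ of $J_2$ at which $\chi$ is rational. If $\chi(R_a)=n/l$, let $w_a$ consist of $n$ revivals on branch 1 followed by $l$ on branch 3, with every $k=2$. Define $w_b$ in the same way from $R_b$. Then

$$G_{w_a}=l\,[\chi(R_a)g_1+g_3]$$

vanishes at $R_a$ and has positive derivative on $J_2$. Likewise $G_{w_b}$ vanishes at $R_b$ and has positive derivative on $J_2$. Lemma 3 gives $\Lambda_2$, with two expanding directions. The branches visited by an orbit determine its sequence of words, so the coding is a conjugacy.

To prove (5) we use the blender mechanism of Bonatti & Díaz [1996]; see also [Capiński *et al.*, 2022]. Call a graph of $(R,\eta)$ over $|\xi|\le\mu$ a *u-curve* if it lies in the box of branch 1 and has Lipschitz constant at most $1$. Its $R$-values differ by at most $2\mu$.

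Take a u-curve and a word defined on its range of $R$. For each $|\bar\xi|\le\mu$, the first equation of (16) has a unique solution on the curve, by contraction. So the word maps a subarc onto a new u-curve, and it changes $R$ at each point by $2\mu c(G_w+O(\mu))$. Any infinite sequence of such steps gives nested compact subarcs with a common point.

Suppose that eventually the words are those of $\Lambda_i$ and the curves stay in $J_i$. Every limit orbit of the common point then lies in $\Lambda_i$, by the uniqueness in Lemma 3. So that point belongs to $W^s(\Lambda_i)$.

Each $W^u(\Lambda_i)$ contains a u-curve. Indeed, take a short arc of the strong unstable manifold of a fixed point of one word. Under iteration it stays tangent to the first cone and grows until it crosses the box.

Start with a u-curve in $W^u(\Lambda_2)$ and repeat the one-passage word of branch 1 with $k=0$. Since $g_1>0$ below $R_0$, the curves enter $J_1$ and remain there. Hence $W^u(\Lambda_2)$ meets $W^s(\Lambda_1)$.

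For the other intersection, fix a closed interval $J'\subset(R_a,R_b)$ with midpoint $R_c$. Start with a u-curve in $W^u(\Lambda_1)$. Since $g_2<-1$, a word with one revival on branch 1 and sufficiently many on branch 2 has $G_w<0$ on $[\min J_2,R_0+1]$. Repeating it lowers $R$ in steps of order $\mu$, until the whole curve lies in $J'$.

On $J'$ we have $G_{w_a}>0>G_{w_b}$. Apply $w_a$ whenever the current curve meets $R\le R_c$, and $w_b$ otherwise. In the first case $R$ increases and stays below $R_c+C\mu$. In the second it decreases and stays above $R_c-C\mu$. The curves therefore remain in $J'\subset J_2$ forever, and $W^u(\Lambda_1)$ meets $W^s(\Lambda_2)$.

Finally, fix $\mu$. We have used finitely many return maps on compact sets, and they vary $C^1$-continuously with the vector field. Each is a local diffeomorphism, so $\partial_{\bar\xi}U\neq0$ in (16). Hence $U,S,V$ also vary $C^1$-continuously. Lemma 3 and the construction of the u-curves used only strict inequalities for these functions and their first derivatives. They remain valid after a small perturbation. ∎

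The sets $\Lambda_1$ and $\Lambda_2$ are of saddle type. The theorems establish exact chaotic solutions and, by continuous dependence, arbitrarily long chaotic transients for open sets of initial conditions. They do not show that the attractor computed by Śliwa *et al.* [2007a] is chaotic. Nor have we evaluated $\mu_0$, so no particular numerical example is claimed to be covered.

In conclusion, one second-harmonic generator with a strong, detuned, monochromatic pump has chaotic beats with prescribable revival times and a Lyapunov exponent proportional to the pump, and these beats are robustly connected to hyperchaotic ones.
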